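\documentclass[a4paper,12pt,leqno]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amsthm,amssymb}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\ip}[2]{\langle#1,#2\rangle}

\swapnumbers
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{Schur Multipliers and Spherical Functions on Triangle Buildings}
\author{Claude}
\date{Autonomous unpublished manuscript}
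\maketitle

\begin{abstract}
We characterize the radial Schur multipliers on every thick, locally finite building of type $\tilde A_2$ and compute their norms. Apart from three constants at infinity, the norm is the total variation of an explicit measure with trace class values, carried by a circle and its centre. It depends on the building only through its order. It follows that Lafforgue's rigidity inequalities are sufficient as well as necessary, up to a polynomial factor. We also decide which spherical functions on $\tilde A_2$ groups, and on $PGL_3$ of a non-archimedean local field, are completely bounded Fourier multipliers, and we find their norms.
\end{abstract}

\section*{Introduction}

A kernel $k:Y\times Y\to\C$ on a set $Y$ is a \emph{Schur multiplier} if entrywise multiplication by $k$ maps $B(\ell^2(Y))$ into itself. The norm of this map is denoted by $\|k\|_S$. We use the following description of it, cf.~\cite[Theorem~5.1]{Pi}.

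\begin{proposition}[Grothendieck]\label{Gro}
One has $\|k\|_S\le a$ if and only if there are maps $P,Q$ from $Y$ to a Hilbert space with $k(x,y)=\ip{P(x)}{Q(y)}$ and $\|P(x)\|\|Q(y)\|\le a$ for all $x,y\in Y$.
\end{proposition}

The Schur norm is invariant under transposition, and it is lower semicontinuous for pointwise convergence.

Haagerup, Steenstrup and Szwarc \cite{HSS} computed the Schur norm of every radial kernel on a homogeneous tree as a trace class norm. Trees are the affine buildings of dimension one, and their theorem gives the norms of all bi-invariant completely bounded multipliers of $p$-adic $PGL_2$. We solve the same problem for the buildings of type $\tilde A_2$, and hence for $PGL_3$.

Let $X$ be the vertex set of a \emph{triangle building}, that is, a building of type $\tilde A_2$, of order $q$ with $2\le q<\infty$. We do not assume that $X$ has any automorphisms. The link of a vertex $x$ is a projective plane of order $q$. Its \emph{points} and \emph{lines} are the neighbours whose type in $\Z/3\Z$ exceeds that of $x$ by $1$ and by $2$, respectively. The convex hull of two vertices is a parallelogram, and its side lengths form the vector distance $\sigma(x,y)\in\N_0^2$. We order the sides so that $\sigma(x,y)=(1,0)$ when $y$ is a point at $x$. The \emph{radial} kernels are those of the form
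\[
\tilde\varphi(x,y)=\varphi(\sigma(y,x)),\qquad \varphi:\N_0^2\to\C .
\]
Put
\[
\chi(m,n)=e^{2\pi i(m-n)/3},\qquad
\Sigma=\{0\}\cup\{w\in\C:|w|=q^{-1/2}\},
\]
and let $\cP$ be the algebra of functions on $\Sigma$ given by polynomials in $w$ and $\bar w$. In Definition~\ref{defM} we attach to $\varphi$ a linear map $M_\varphi$ from $\cP$ to the matrices indexed by $\N_0^2$. Each entry of $M_\varphi(g)$ is a finite linear combination of values of $\varphi$, with explicit coefficients which involve $X$ only through $q$. Section~\ref{secrad} is devoted to the proof of the following theorem.

\begin{theorem}\label{thmA}
The kernel $\tilde\varphi$ is a Schur multiplier if and only if $M_\varphi$ is a measure of finite variation on $\Sigma$ with values in the trace class operators on $\ell^2(\N_0^2)$. In that case there are unique $c_0,c_1,c_2\in\C$ such that $\varphi-c_0-c_1\chi-c_2\chi^2$ vanishes at infinity, and
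\[
\|\tilde\varphi\|_S=|c_0|+|c_1|+|c_2|+\|M_\varphi\|,
\]
where $\|M_\varphi\|$ is the total variation. In particular, $\|\tilde\varphi\|_S$ is the same for all triangle buildings of order $q$.
\end{theorem}

The spherical functions $\varphi_z$ of $X$ are indexed by
\[
\HH=\{z\in\C^3:z_1z_2z_3=1\},
\]
modulo permutations of the coordinates. They decay exponentially when $q^{-1}<|z_k|<q$ for all $k$. On a tree every decaying spherical function is a Schur multiplier \cite{HSS}. In section~\ref{secsph} we show that on $X$ the relevant tube is only half as wide. Let
\[
\cD=\{z\in\HH:q^{-1/2}<|z_k|<q^{1/2}\text{ for }k=1,2,3\},
\]
and let $\cD_0$ consist of the permutations of the points
\[
(q^{1/2}u,\,q^{-1/2}u,\,u^{-2})\quad(|u|=1),\qquad (qu,\,u,\,q^{-1}u)\quad(u^3=1).
\]

\begin{theorem}\label{thmB}
The kernel $\tilde\varphi_z$ is a Schur multiplier if and only if $z\in\cD\cup\cD_0$. Its norm is $1$ on $\cD_0$, and on $\cD$ it is the one-dimensional integral \eqref{sphnorm}.
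\end{theorem}

In section~\ref{secdiff} we turn Theorem~\ref{thmA} into a test on differences of $\varphi$. For $\lambda=(m,n)\in\N_0^2\setminus\{0\}$ put
\[
\lambda'=\begin{cases}(m-1,n+2)&\text{if }m\ge n,\\ (m+2,n-1)&\text{if }m<n,\end{cases}
\qquad
d_\varphi(\lambda)=q^{\max(m,n)/2}\,|\varphi(\lambda)-\varphi(\lambda')| .
\]

\begin{theorem}\label{thmC}
If $\tilde\varphi$ is a Schur multiplier, then $d_\varphi\le\frac q{q-1}\|\tilde\varphi\|_S$. Conversely, if $d_\varphi(m,n)=O((m+n)^{-12})$, then $\tilde\varphi$ is a Schur multiplier.
\end{theorem}

Section~\ref{secgrp} translates these results to completely bounded Fourier multipliers of $\tilde A_2$ groups and of $PGL_3$.

Earlier work in higher rank has mainly produced obstructions. Haagerup \cite{Ha} proved that $SL_3(\mathbb R)$ is not weakly amenable. Inequalities like the first half of Theorem~\ref{thmC} are due to Lafforgue \cite{La}, and for Schur multipliers to Lafforgue and de la Salle \cite{LS}. L\'ecureux, de la Salle and Witzel \cite{LSW} extended that method to arbitrary triangle buildings. The second half of Theorem~\ref{thmC} shows that, at the exponential scale, there is no other obstruction.

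Characterizations in the style of \cite{HSS} are known for products of trees \cite{Ve}. Related results concern hyperbolic graphs \cite{MS}, spherical functions on Lorentz groups \cite{St}, and multipliers of Schatten classes over trees \cite{Ar,GPPW}. For a semisimple Lie group, Cowling and Haagerup \cite{CH} identify the norm of a bi-invariant multiplier with the Fourier--Stieltjes norm of its restriction to a solvable subgroup. To our knowledge, no explicit necessary and sufficient condition was known for any thick irreducible affine building of dimension at least two. Our proof is specific to type $\tilde A_2$, and we do not obtain a formula for $PGL_n$ with $n\ge4$.

Three ideas are taken from \cite{HSS}: shifting towards a boundary point, building Gram vectors from a wandering subspace, and testing the multiplier against a state at infinity. Vergara \cite{Ve} uses several such shifts, which commute with each other's adjoints. On $X$ there are two commuting shifts $U_1,U_2$, and this property fails. The main new step is a Wold decomposition for this pair. The operator $U_1^*U_2$ turns out to be normal on the joint wandering subspace, with spectrum $\Sigma$, and the circle in $\Sigma$ accounts for rigidity.

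\section{Radial Schur multipliers on triangle buildings}\label{secrad}

Throughout, $t=1/q$ and $\gamma=(1+t)(1+t+t^2)$. The letter $C$ denotes constants depending only on $q$. For $\alpha\in\Z^2$ and $z\in\HH$ we write
\[
|\alpha|=\alpha_1+\alpha_2,\qquad z^\alpha=z_1^{\alpha_1}z_3^{-\alpha_2},\qquad
\Delta(z)=\prod_{i\ne j}(1-tz_i/z_j).
\]
Note that $|\alpha|$ may be negative.

Let $\cR$ be the algebra of symmetric Laurent polynomials on $\HH$, with the involution $f^*(z)=\overline{f(\bar z^{-1})}$. Let $\Sym[f]$ be the sum of $f(z)\prod_{i<j}(1-z_j/z_i)^{-1}$ over the six permutations of $z$, and put $s_\alpha=\Sym[z^\alpha]$. For $\alpha\in\N_0^2$ these are the irreducible characters of $SU(3)$. They are orthonormal for the Weyl probability measure $\tau$ on the torus $\{z\in\HH:|z_k|=1\}$. The definition gives, for all integer indices,
\begin{equation}\label{weyl}
s_{i,j}=-s_{-i-2,\,i+j+1}=-s_{i+j+1,\,-j-2},\qquad
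s_\alpha f=\sum_\beta a_\beta s_{\alpha+\beta},
\end{equation}
where $f=\sum a_\beta z^\beta\in\cR$. In particular $s_{-1,j}=s_{i,-1}=0$. The \emph{spherical functions} are
\begin{equation}\label{mac}
\varphi_z(\lambda)=\frac{t^{|\lambda|}}{\gamma}\,\Sym\Big[z^\lambda\prod_{i<j}(1-tz_j/z_i)\Big]\qquad(z\in\HH,\ \lambda\in\N_0^2).
\end{equation}
The following facts are due to Macdonald \cite{Ma} for $p$-adic groups. For arbitrary buildings see \cite{CM,Pa}.

\begin{proposition}\label{hecke}
The operators $(A_\lambda f)(x)=\sum_{\sigma(x,y)=\lambda}f(y)$ span a commutative $*$-algebra $\mathcal A$ on $\ell^2(X)$. The number $n_\lambda$ of terms in this sum is $\gamma q^{2|\lambda|}$ if both coordinates of $\lambda$ are positive, and $\gamma q^{2|\lambda|}/(1+t)$ if exactly one is. The formula $\hat A_\lambda(z)=n_\lambda\varphi_z(\lambda)$ defines a $*$-isomorphism $A\mapsto\hat A$ of $\mathcal A$ onto $\cR$. One has $\hat A_{1,0}=qs_{1,0}$ and
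\[
\int\varphi_z(\lambda)\,\overline{\hat A_\mu(z)}\,\frac{\gamma\dd\tau(z)}{\Delta(z)}=\delta_{\lambda\mu}.
\]
\end{proposition}

Observe that $\cP$ consists of all functions on $\Sigma$ whose restriction to the circle is a trigonometric polynomial. Let $\kappa$ be the rotation invariant measure on $\Sigma$ which has total mass $(1-t^2)^2$ and gives mass $1-t$ to the circle. Then $\kappa(\{0\})=t(1-t)(1-t-t^2)>0$.

Define elements of $\cR\otimes\cP$, viewed as functions of $(z,w)$, by
\begin{align*}
r_{i,j}&=s_{i,j}-w\,s_{i-1,j}-\bar w\,s_{i,j-1}+|w|^2s_{i-1,j-1},\\
v_{i,0}&=r_{i,0},\qquad v_{i,j}=(1-|w|^2)^{-1/2}(r_{i,j}-w\,r_{i+1,j-1})\quad(j\ge1).
\end{align*}
For $z\in\cD$, $w\in\Sigma$ and $\mu,\nu\in\N_0^2$ put
\begin{align}
\rho(z,w)&=\frac{1-|w|^2}{\prod_{k=1}^3(1-w/z_k)(1-\bar wz_k)},\notag\\
H_{\mu\nu}(z,w)&=\frac{\Delta(z)}{\gamma}\,\rho(z,w)\;t^{|\mu|+|\nu|}\;\overline{v_\mu(\bar z^{-1},w)}\;v_\nu(z,w).\label{defH}
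\end{align}
Thus $H(z,w)$ has rank at most one. The $v_\nu$ will turn out to be orthonormal for the weight $\rho$. They are modelled on the classical Bernstein--Szeg\H{o} polynomials, of which a different version for root systems appears in \cite{DMR}.

\begin{lemma}\label{poly}
For $g\in\cP$, the function $J^g_{\mu\nu}(z)=\int_\Sigma g(w)H_{\mu\nu}(z,w)\dd\kappa(w)$ on $\cD$ belongs to $\cR$.
\end{lemma}

This is proved together with Lemma~\ref{ident} below.

\begin{definition}\label{defM}
Expand $J^g_{\mu\nu}(z)=\sum_\lambda a_\lambda\varphi_z(\lambda)$, a finite sum. For an arbitrary $\varphi:\N_0^2\to\C$ put
\[
M_\varphi(g)_{\mu\nu}=\sum_\lambda a_\lambda\varphi(\lambda),\qquad
\|M_\varphi\|=\sup\Big|\sum_{\mu,\nu}M_\varphi(g_{\nu\mu})_{\mu\nu}\Big| .
\]
The supremum is over all finite matrices $(g_{\nu\mu})$ with entries in $\cP$ whose operator norm is at most $1$ at each point of $\Sigma$.
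\end{definition}

By the vector valued Riesz representation theorem, $\|M_\varphi\|$ is finite exactly when $M_\varphi$ is integration against a trace class valued measure of finite variation. It is then the total variation. The matrix in the tree formula of \cite{HSS} can be described in the same way: it has rank at most one for spherical functions, and this determines it by linearity.

We now prepare the proof of Theorem~\ref{thmA}. The facts on sectors that we need are in \cite[Chapter~11]{AB}. Fix a chamber at infinity, and call an apartment \emph{adapted} if it contains this chamber at infinity. Every edge lies in an adapted apartment. Each vertex $x$ is the base of a unique sector in the chosen direction. Let $p(x)$ and $l(x)$ be the point and the line at $x$ which lie in that sector. On an adapted apartment $p$ and $l$ are translations, so they commute. We write $x_\mu=p^{\mu_1}l^{\mu_2}(x)$. The retraction from the chamber at infinity gives a \emph{height} $b:X\to\Z^2$ with $b(x_\mu)=b(x)+\mu$.

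Let $y$ be a point at $x$. Placing the edge $xy$ in an adapted apartment, we find three possibilities:
\begin{itemize}
\item $y=p(x)$;
\item $y\ne p(x)$ lies on $l(x)$, and then $p(y)=l(x)$;
\item $y$ does not lie on $l(x)$, and then $l(y)=x$.
\end{itemize}
In the second case we write $x\to y$. The dual statements, with points and lines interchanged, also hold.

Consequently $l^{-1}(o)$ is the affine plane obtained from the link of $o$ by removing the line $l(o)$. Call an affine line \emph{vertical} if it passes through $p(o)$. Then $p^{-1}(o)$ is the set of non-vertical lines, and:
\begin{itemize}
\item[(a)] If $l(x)=o$, then $p(x)$ is the vertical line through $x$, and the vertices $y$ with $x\to y$ are the $q$ other lines through $x$.
\item[(b)] If $p(y)=o$, then $l(y)$ is the point at infinity of the line $y$.
\end{itemize}
Indeed, the lines through $x$ are the common neighbours of $x$ and $l(x)$, and $p(x)$ is adjacent to $l(p(x))=p(o)$. In (b), the vertex $l(y)$ is adjacent to $o$, to $y$, and to $p(l(y))=l(o)$.

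The fibres of $p$ and $l$ have $q^2$ elements, so
\[
U_1f=t\,f\circ p,\qquad U_2f=t\,f\circ l
\]
are commuting isometries of $\ell^2(X)$. With $U^\mu=U_1^{\mu_1}U_2^{\mu_2}$ we have $U^{\mu*}\delta_x=t^{|\mu|}\delta_{x_\mu}$. Call the fibres of the map $(p,l)$ \emph{classes}. By (a), each class has $q$ elements. Let $Z$ be the projection which averages over classes, and put
\[
F=I-Z,\qquad W=U_1^*U_2 .
\]
Clearly $FU_1=FU_2=0$. Duality interchanges $U_1$ with $U_2$ and $W$ with $W^*$, and it fixes $F$.

\begin{lemma}\label{rel}
One has $(Wf)(x)=t\sum_{x\to y}f(y)$ and $A_{1,0}=q(U_1+W+U_2^*)$. Moreover,
\begin{gather}
WU_2=U_2W,\qquad W^*U_1=U_1W^*,\label{comm}\\
WW^*=U_2U_2^*+tF,\qquad W^*W=U_1U_1^*+tF,\label{WW}\\
\ip{FW^k\delta_{l^k(x)}}{\delta_{p^k(x)}}=(1-t)t^k\qquad(x\in X,\ k\ge0).\label{entry}
\end{gather}
\end{lemma}
\begin{proof}
We have $(Wf)(o)=t^2\sum_{p(y)=o}f(l(y))$. Each direction is shared by $q$ affine lines, so (b) gives the formula for $W$. The formula for $A_{1,0}$ reflects the three possibilities above. By (a) and (b), $l$ maps $\{y:x\to y\}$ bijectively onto $\{y:l(x)\to y\}$. This and its dual give \eqref{comm}.

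The $(x,x')$ entry of $WW^*$ vanishes unless $l(x)=l(x')$. In that case it is $t^2$ times the number of non-vertical lines through $x$ and $x'$. This number is $q$ if $x=x'$, it is $0$ for distinct points of one class, and it is $1$ otherwise. Hence $WW^*=U_2U_2^*-tZ+tI$, and \eqref{WW} follows by duality.

The $(y_0,y_k)$ entry of $W^k$ is $t^k$ times the number of paths $y_0\to\dots\to y_k$. In the link of an interior vertex $y_i$, the line $y_{i-1}$ meets $l(y_i)$ only in $p(y_i)$, so it misses the point $y_{i+1}$. Such a path is therefore a local geodesic for the CAT(0) metric, and it is determined by its endpoints. The vertices $y_i=p^{k-i}l^i(x)$ form one such path.

Suppose that $y_0'\to\dots\to y_k'=y_k$ with $y_0'$ in the class of $y_0$. Applying $l$ and using uniqueness gives $l(y_i')=l(y_i)$ for all $i$. Since $p(y_i)=l(y_{i-1})$, and likewise for $y_i'$, each $y_i'$ is in the class of $y_i$. By (a), $y_{i-1}$ is the intersection of the lines $p(y_{i-1})$ and $y_i$. Downward induction gives $y_0'=y_0$. The $(y_0,y_k)$ entries of $W^k$ and $ZW^k$ are thus $t^k$ and $t^{k+1}$, which proves \eqref{entry}.
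\end{proof}

Let $E$ be the projection onto $\cE=\ker U_1^*\cap\ker U_2^*$. Then $F\le E$.

\begin{lemma}\label{wander}
The subspace $\cE$ reduces $W$, and $N=W|_\cE$ is normal with spectrum in $\Sigma$. The projection $E$ is a polynomial in the $U_i$ and $U_i^*$, it preserves heights, and $\ip{E\delta_x}{\delta_x}=(1-t^2)^2$ for all $x$.
\end{lemma}
\begin{proof}
The identities $U_1^*W=WU_1^*$ and $U_2^*W=U_1^*$ give $W\cE\subseteq\cE$. Dually, $W^*\cE\subseteq\cE$. By \eqref{WW}, $N^*N=NN^*=tF$ on $\cE$.

The complement of $\cE$ is the orthogonal sum of the range of $U_1$ and the closed range of $L=(I-U_1U_1^*)U_2=U_2-U_1W$. We have
\[
L^*L=I-W^*W=(Z-U_1U_1^*)+(1-t)F,
\]
and the two projections on the right are orthogonal. Hence
\[
E=I-U_1U_1^*-L\big(I+\tfrac t{1-t}F\big)L^* .
\]
This operator preserves heights. It is a polynomial in the shifts and their adjoints, because $F$ is one by \eqref{WW}.

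The vector $L^*\delta_x=t\big(\delta_{l(x)}-t\sum_{p(x)\to y}\delta_y\big)$ has squared norm $t^2(1-t)$, since $p(x)\to l(x)$. The map $l$ is injective on its support, so $\|FL^*\delta_x\|^2=(1-t)\|L^*\delta_x\|^2$. Therefore $\ip{E\delta_x}{\delta_x}=1-t^2-t^2(1-t)(1+t)$.
\end{proof}

We extend functions of $N$ by zero on $\cE^\perp$. The functions
\[
1,\quad q|w|^2,\quad w^k,\quad \bar w^k\qquad(k\ge1)
\]
form a basis of $\cP$, and they correspond to $E$, $F$, $FW^k$ and $FW^{*k}$. Write $v_\nu=\sum_\alpha r_\alpha B_{\alpha\nu}(w)$ as in the definition of $v_\nu$, and put
\[
V_\nu=\sum_\alpha U^\alpha B_{\alpha\nu}(N),\qquad \eta_\nu(x)=q^{|\nu|}V_\nu^*\delta_x .
\]
The sum has at most two terms, both with $|\alpha|=|\nu|$. The vectors $\eta_\nu(x)\in\cE$ are finitely supported.

\begin{proposition}[Wold decomposition]\label{wold}
One has $U^{\mu*}U^\nu E=0$ when $|\mu|>|\nu|$. Moreover, $V_\mu^*V_\nu=\delta_{\mu\nu}E$ and $\sum_\nu V_\nu V_\nu^*=I$, and
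\begin{equation}\label{ortho}
\ip{g(N)\eta_\nu(x)}{\eta_\mu(x)}=\delta_{\mu\nu}\int g\dd\kappa\qquad(g\in C(\Sigma),\ x\in X).
\end{equation}
\end{proposition}
\begin{proof}
By \eqref{comm}, $U_1^{*k}U_2^k=W^k$ and $U_2^{*k}U_1^k=W^{*k}$, and these operators preserve $\cE$. Cancelling the common factors of $U^\mu$ and $U^\nu$ gives the first claim. It also gives $EU^{\mu*}U^\nu E=G_{\mu\nu}(N)$, where $G$ is the Hermitian matrix with
\[
G_{\mu\nu}(w)=w^k\quad\text{if }\nu=\mu+k(-1,1),\ k\ge0,
\]
and $G_{\mu\nu}=0$ if $|\mu|\ne|\nu|$. If vectors $u_0,u_1,\dots$ satisfy $\ip{u_j}{u_i}=w^{j-i}$ for $j\ge i$, then $u_0$ and the vectors $(1-|w|^2)^{-1/2}(u_j-wu_{j-1})$ are orthonormal. Thus $B^*GB=I$, and $V_\mu^*V_\nu=\delta_{\mu\nu}E$.

Next we claim that
\[
\ip{g(N)\delta_{x_\nu}}{\delta_{x_\mu}}=\int g\,G_{\nu\mu}\dd\kappa .
\]
It suffices to take $g$ in the basis of $\cP$. The operator $W$ shifts heights by $(1,-1)$, so both sides vanish unless $|\mu|=|\nu|$. By symmetry we may assume that $\nu=\mu+k(-1,1)$ with $k\ge0$. For $k\ge1$ only $g=w^k$ contributes to either side, and both sides equal $(1-t)t^k$ by \eqref{entry}. For $k=0$ only $g=1$ and $g=q|w|^2$ contribute, with the values $(1-t^2)^2$ and $1-t$. This proves the claim.

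Since $\eta_\nu(x)=\sum_\alpha B_{\alpha\nu}(N)^*\delta_{x_\alpha}$, the claim and $B^*GB=I$ give \eqref{ortho}. Finally,
\[
\sum_\nu\|V_\nu^*\delta_x\|^2=(1-t^2)^2\sum_\nu t^{2|\nu|}=1 .
\]
So the projection $\sum V_\nu V_\nu^*$ fixes every $\delta_x$.
\end{proof}

\begin{lemma}\label{action}
For $A\in\mathcal A$ one has $t^{|\mu|+|\nu|}V_\mu^*AV_\nu=h_{\mu\nu}(N)$, where
\begin{equation}\label{density}
h_{\mu\nu}(w)=t^{|\mu|+|\nu|}\int\hat A(z)\,\overline{v_\mu(z,w)}\,v_\nu(z,w)\,\rho(z,w)\dd\tau(z).
\end{equation}
\end{lemma}
\begin{proof}
Let $S_\alpha\in\mathcal A$ be defined by $\hat S_\alpha=s_\alpha$. Define a linear map $\Theta$ on $\cR\otimes\cP$ by $\Theta(s_\alpha g)=S_\alpha g(N)$. We first show that $\Theta(r_\mu)=U^\mu E$.

Put $u_{i,j}=U_1^iU_2^jE$. By Lemma~\ref{rel}, $S_{1,0}=U_1+W+U_2^*$ and $S_{0,1}=S_{1,0}^*$. Using \eqref{comm}, $WU_1=U_2$ and $W^*U_2=U_1$, we get for $i,j\ge0$
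\begin{align*}
S_{1,0}u_{i,j}&=u_{i+1,j}+u_{i-1,j+1}+u_{i,j-1},\\
S_{0,1}u_{i,j}&=u_{i,j+1}+u_{i+1,j-1}+u_{i-1,j},
\end{align*}
with the boundary conventions
\[
u_{-1,j+1}=u_{0,j}N,\qquad u_{i+1,-1}=u_{i,0}N^*,\qquad u_{-1,0}=u_{0,-1}=0 .
\]
By \eqref{weyl}, the $r_{i,j}$ satisfy the same recursions, as well as $r_{-1,j+1}=wr_{0,j}$, $r_{i+1,-1}=\bar wr_{i,0}$ and $r_{-1,0}=r_{0,-1}=0$. Induction on $i+j$ gives $\Theta(r_{i,j})=u_{i,j}$. Hence $\Theta(v_\nu)=V_\nu$.

The generating function of the complete symmetric polynomials and the rule $s_{j,0}s_{0,i}=\sum_{k\le\min(i,j)}s_{j-k,i-k}$ give $\rho=\sum_{i,j\ge0}w^i\bar w^js_{j,i}$. Therefore
\begin{equation}\label{moment}
\int s_{i,j}\,\rho\dd\tau=w^i\bar w^j\qquad(i,j\ge0),
\end{equation}
and so $\int r_\mu\rho\dd\tau=\delta_{\mu0}$. The $r_\mu$ are a basis of $\cR\otimes\cP$ over $\cP$, and $EU^\mu E=\delta_{\mu0}E$. It follows that $E\Theta(f)=\big(\int f\rho\dd\tau\big)(N)$ for all $f$. Now expand $V_\mu=\Theta(v_\mu)$ and $V_\nu=\Theta(v_\nu)$, and apply this identity to the operators $ES_\beta^*AS_\alpha E$.
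\end{proof}

For finitely supported functions $f,f'$ on $X$ put
\[
[f,f']_\varphi=\sum_{x,y}\tilde\varphi(x,y)f(y)\overline{f'(x)} .
\]
For $x,y\in X$ there is a unique $k^{xy}_{\mu\nu}\in\cP$ such that
\begin{equation}\label{defk}
\ip{g(N)\eta_\nu(y)}{\eta_\mu(x)}=\int g\,k^{xy}_{\mu\nu}\dd\kappa\qquad(g\in C(\Sigma)).
\end{equation}
Indeed, $\kappa(\{0\})>0$, and comparison of heights shows that the left side vanishes for $g=w^j$ and $g=\bar w^j$ when $j$ is large.

\begin{lemma}\label{ident}
For every $\varphi:\N_0^2\to\C$, $g\in\cP$ and $x,y\in X$,
\begin{align}
[V_\nu g(N)V_\mu^*\delta_x,\delta_x]_\varphi&=t^{|\mu|-|\nu|}M_\varphi(g)_{\mu\nu},\label{I}\\
[V_\nu V_\nu^*\delta_y,V_\mu V_\mu^*\delta_x]_\varphi&=M_\varphi(k^{xy}_{\mu\nu})_{\mu\nu}.\label{II}
\end{align}
Moreover, $M_{\chi^j}=0$ for $j=0,1,2$. If $\varphi$ is finitely supported, then $M_\varphi=h\dd\kappa$, where $h$ is given by \eqref{density} for $A=\sum\varphi(\lambda)A_\lambda^*$.
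\end{lemma}
\begin{proof}[Proof of Lemmas~\ref{poly} and~\ref{ident}]
Let $\varphi$ be finitely supported. The operator $A=\sum\varphi(\lambda)A_\lambda^*$ has matrix $\tilde\varphi$, so $[f,f']_\varphi=\ip{Af}{f'}$. Insert $I=\sum V_\alpha V_\alpha^*$ to the left of $A$. Lemma~\ref{action} and \eqref{ortho} give
\begin{align*}
q^{|\mu|-|\nu|}[V_\nu g(N)V_\mu^*\delta_x,\delta_x]_\varphi
&=\int g\,h_{\mu\nu}\dd\kappa\\
&=\sum_\lambda\varphi(\lambda)\int J^g_{\mu\nu}\,\overline{\hat A_\lambda}\,\frac{\gamma\dd\tau}{\Delta}.
\end{align*}
The left side involves only a fixed finite set of values of $\varphi$. Hence the symmetric function $J^g_{\mu\nu}$ has a finite expansion in the complete orthogonal system of Proposition~\ref{hecke}. It agrees with an element of $\cR$ on the torus, and then on $\cD$ by analytic continuation. This proves Lemma~\ref{poly}.

The last sum is $M_\varphi(g)_{\mu\nu}$, so we have \eqref{I} and $M_\varphi=h\dd\kappa$. The left side of \eqref{II} equals $\ip{h_{\mu\nu}(N)\eta_\nu(y)}{\eta_\mu(x)}$, and \eqref{II} follows from \eqref{defk}. Each instance of \eqref{I} and \eqref{II} involves finitely many values of $\varphi$, so both hold for arbitrary $\varphi$.

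A finitely supported $f\in\cE$ has sum zero on each fibre of $p$, and hence on each level set of $b$. The same is then true of $U^\alpha f$. Since $\tilde\chi(x,y)=\chi(b(x))/\chi(b(y))$, the left side of \eqref{I} vanishes for $\varphi=\chi^j$.
\end{proof}

Next we compute some entries of $M_\varphi$. Put
\begin{align*}
D_1\varphi(m,n)&=\varphi(m,n)-\varphi(m-1,n+2)\qquad(m\ge1),\\
D_2\varphi(m,n)&=\varphi(m,n)-\varphi(m+2,n-1)\qquad(n\ge1).
\end{align*}

\begin{lemma}\label{diff}
For $m\ge1$ one has
\begin{equation}\label{corner}
M_\varphi(w^m)_{00}=(1-t)D_1\varphi(m,0),\qquad M_\varphi(\bar w^m)_{00}=(1-t)D_2\varphi(0,m).
\end{equation}
For $m\ge1$ and $n\ge0$, both $|D_1\varphi(m,n)|$ and $|D_2\varphi(n,m)|$ are at most $(1-t)^{-1}t^{m/2}\|M_\varphi\|$.
\end{lemma}
\begin{proof}
In \eqref{mac}, the operation $D_1$ inserts the factor $1-tz_2/z_3$. Sum first over the transposition of $z_2$ and $z_3$. For $z$ with distinct coordinates this gives
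\begin{equation}\label{D1}
D_1\varphi_z(m,n)=\frac{t^{m+n}}\gamma\sum_{k=1}^3
\frac{z_k^m\,(s_{0,n}-z_k^{-1}s_{0,n-1})\,\Delta_k(z)}{\prod_{j\ne k}(1-z_j/z_k)} ,
\end{equation}
where $\Delta_k$ is $\Delta$ with the two factors $1-tz_k/z_j$ omitted. Here we used that $s_{0,n}-z_k^{-1}s_{0,n-1}$ is the complete symmetric polynomial of degree $n$ in the two variables $z_j^{-1}$, $j\ne k$.

Write $r_{0,n}=\sum_{|\nu|=n}v_\nu g_\nu$ with $g_\nu\in\cP$. Since $B^*GB=I$ and $G$ has diagonal $1$, we have $\sum|g_\nu|^2=1$. On the circle $\bar w=t/w$, so
\[
\sum_\nu J^{w^mg_\nu}_{0\nu}(z)=\frac{(1-t)^2t^n\Delta(z)}{\gamma}
\oint_{|w|^2=t}\frac{w^m\,(s_{0,n}-tw^{-1}s_{0,n-1})}{\prod_k(1-w/z_k)(1-tz_k/w)}\,\frac{\mathrm dw}{2\pi iw}.
\]
For $z\in\cD$ the only poles inside the circle are $w=tz_k$. Comparing the residues with \eqref{D1}, we see that the right side is $(1-t)D_1\varphi_z(m,n)$. By Definition~\ref{defM},
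\[
\sum_\nu M_\varphi(w^mg_\nu)_{0\nu}=(1-t)D_1\varphi(m,n)
\]
for every $\varphi$. The column $(w^mg_\nu)_\nu$ has norm at most $t^{m/2}$, which proves the assertions about $D_1$. For $D_2$ use $\bar w^mr_{n,0}$ in place of $w^mr_{0,n}$. The substitution $(z,w)\mapsto(z^{-1},\bar w)$ reduces that computation to the one above.
\end{proof}

The next lemma is the path argument of Lafforgue \cite{La}. For $\lambda=(m,n)$ put
\[
\langle\lambda\rangle=\tfrac13\max(2m+n,\,m+2n),
\]
and note that $\langle\lambda\rangle\ge|\lambda|/2$.

\begin{lemma}\label{limit}
Suppose that $d_\varphi(\lambda)\le e(|\lambda|)$ for $\lambda\ne0$, where $e$ is non-increasing. Then $\varphi=c_0+c_1\chi+c_2\chi^2+\psi$, where the $c_j$ are constants and
\[
|\psi(\lambda)|\le C\,e(|\lambda|)\,q^{-\langle\lambda\rangle/2}\qquad(\lambda\ne0).
\]
\end{lemma}
\begin{proof}
Follow the orbit $\lambda,\lambda',\lambda'',\dots$. Each step increases $m+n$ by one and preserves $m-n$ modulo $3$. Eventually $m-n$ stays in $\{-3,\dots,2\}$. In that strip a point is determined by $m+n$ and the residue of $m-n$. So two orbits with the same residue merge.

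Suppose that $\lambda$ starts in the region $m\ge n$; the other case is similar. While the orbit stays there, $2m+n=3\langle\lambda\rangle$ is constant, and $\max(m,n)=m$ takes distinct values, each at least $\langle\lambda\rangle$. From the first exit on, $2\max(m,n)\ge m+n\ge2\langle\lambda\rangle$. The total variation of $\varphi$ along the orbit is therefore at most $Ce(|\lambda|)q^{-\langle\lambda\rangle/2}$. Choose the $c_j$ so that $\sum c_j\chi^j$ takes the three limit values.
\end{proof}

By Lemmas~\ref{diff} and~\ref{limit}, the constants $c_j$ of Theorem~\ref{thmA} exist whenever $\|M_\varphi\|<\infty$. They are clearly unique.

\begin{proof}[Proof of Theorem~\ref{thmA}: sufficiency and upper bound]
Assume that $\|M_\varphi\|<\infty$. The kernels $\tilde\chi^j$ have Schur norm $1$, and $M_{\chi^j}=0$. After subtracting $\sum c_j\chi^j$ we may assume that $\varphi(\lambda)=O(q^{-|\lambda|/4})$, and we must show that $\|\tilde\varphi\|_S\le\|M_\varphi\|$.

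Fix $w\in\Sigma$. By \eqref{defk} and continuity, the matrix $(k^{xy}_{\mu\nu}(w))$, with rows $(x,\mu)$ and columns $(y,\nu)$, is positive semidefinite. So there are vectors with $k^{xy}_{\mu\nu}(w)=\ip{e_{y\nu}}{e_{x\mu}}$. By \eqref{ortho}, the family $(e_{x\mu})_\mu$ is orthonormal for each $x$. For a finite matrix $a$, the kernel
\begin{equation}\label{gram}
(x,y)\longmapsto\sum_{\mu,\nu}a_{\mu\nu}k^{xy}_{\mu\nu}(w)
\end{equation}
therefore has Schur norm at most the trace norm $\|a\|_1$. For $a$ of rank one this is Proposition~\ref{Gro}, and the general case follows from the singular value decomposition.

Put $\Pi_R=\sum_{|\nu|<R}V_\nu V_\nu^*$ and $\psi_R(x,y)=[\Pi_R\delta_y,\Pi_R\delta_x]_\varphi$. Write the compression of $M_\varphi$ to the indices $|\mu|,|\nu|<R$ as $a(w)\dd\theta(w)$, with $\theta$ a positive measure. By \eqref{II}, $\psi_R$ is the integral of the kernels \eqref{gram} with respect to $\theta$. Hence
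\[
\|\psi_R\|_S\le\int\|a(w)\|_1\dd\theta(w)\le\|M_\varphi\| .
\]

It remains to show that $\psi_R\to\tilde\varphi$ pointwise. Since $n_\lambda\le\gamma q^{2|\lambda|}$, the rows and columns of $\tilde\varphi$ are bounded in $\ell^9(X)$. So $|[f,f']_\varphi|$ is bounded by a constant times each of $\|f\|_{9/8}\|f'\|_1$ and $\|f\|_1\|f'\|_{9/8}$.

We have $\|U^\alpha f\|_1=q^{|\alpha|}\|f\|_1$ and $\|U^{\alpha*}\delta_x\|_1=t^{|\alpha|}$. Only finitely many different operators $B_{\alpha\nu}(N)$ occur, and they and their adjoints are bounded on $\ell^1(X)$. Thus $\|V_\nu V_\nu^*\delta_x\|_1\le C$ and $\|\Pi_R\delta_x\|_1\le CR^2$. Proposition~\ref{wold} gives $\|\delta_x-\Pi_R\delta_x\|_2\le CR^{1/2}t^R$. By H\"older's inequality, $\|\delta_x-\Pi_R\delta_x\|_{9/8}$ decays exponentially. Therefore $\psi_R(x,y)\to[\delta_y,\delta_x]_\varphi=\tilde\varphi(x,y)$.
\end{proof}

\begin{lemma}\label{folner}
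Let $k$ be the matrix of a bounded operator on $\ell^2(X)$, with $k(x,y)=0$ when $x$ and $y$ are sufficiently far apart. Suppose that
\[
\Big|\sum_yk(x,y)\,q^{|b(y)-b(x)|}-a\Big|\le\varepsilon\qquad(x\in X).
\]
Then $|a|\le\|k\|+\varepsilon$.
\end{lemma}
\begin{proof}
Neighbours $x,y$ satisfy $x_\alpha=y_\beta$ for some $\alpha,\beta\in\{0,1\}^2$. Hence there is an $r$ such that $k(x,y)\ne0$ implies $x_\alpha=y_\beta$ with $\alpha,\beta\in[0,r]^2$.

Fix $o\in X$ and put $\xi=\sum_{\mu\in[0,n]^2}U^\mu\delta_o$. The summands are unit vectors at different heights, and $\xi(x)=q^{|b(x)-b(o)|}$ on the support of $\xi$. Suppose that $x_\mu=o$ with $\mu\in[r,n-r]^2$. Every $y$ with $k(x,y)\ne0$ then satisfies $y_{\mu-\alpha+\beta}=o$, so it lies in that support. Thus $|(k\xi)(x)|\ge(|a|-\varepsilon)\xi(x)$. It follows that $(n+1)\|k\|\ge(n+1-2r)(|a|-\varepsilon)$. Let $n\to\infty$.
\end{proof}

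\begin{proof}[Proof of Theorem~\ref{thmA}: necessity and lower bound]
Let $\tilde\varphi$ be a Schur multiplier. For a polynomial $T$ in the shifts and their adjoints, put
\[
k_T(x,y)=\tilde\varphi(x,y)\ip{T\delta_x}{\delta_y},\qquad
a_T(x)=\sum_yk_T(x,y)\,q^{|b(y)-b(x)|} .
\]
The matrix $k_T$ is the Schur product of $\tilde\varphi$ with the transpose of $T$, so $\|k_T\|\le\|\tilde\varphi\|_S\|T\|$.

Let $(g_{\nu\mu})$ be as in Definition~\ref{defM}, and put $T=\sum V_\nu g_{\nu\mu}(N)V_\mu^*$. By Proposition~\ref{wold}, $\|T\|\le1$. The vector $V_\nu g(N)V_\mu^*\delta_x$ is supported where $|b(y)-b(x)|=|\mu|-|\nu|$. Hence \eqref{I} gives
\[
a_T(x)=\sum_{\mu,\nu}M_\varphi(g_{\nu\mu})_{\mu\nu}\qquad(x\in X).
\]
Lemma~\ref{folner} shows that $\|M_\varphi\|\le\|\tilde\varphi\|_S$. In particular the constants $c_j$ exist.

Let $f$ be a polynomial with $|f|\le1$ on the unit disc, and put $T_R=U_1^Rf(U_1)U_1^{*R}$. For large $R$, the range of $U_1^R$ is orthogonal to the ranges of all the $V_\mu$ and $V_\nu$ occurring in $T$, by Proposition~\ref{wold}. So $\|T+T_R\|\le1$.

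If $f(\zeta)=\zeta^m$, then $a_{T_R}(x)$ is the average of $\tilde\varphi(x,y)$ over the $q^{2(R+m)}$ vertices $y$ with $p^{R+m}(y)=p^R(x)$. On this set $\tilde\chi(x,y)=\omega^m$, where $\omega=e^{2\pi i/3}$. Since $\varphi-\sum c_j\chi^j$ vanishes at infinity, we get for every $f$ that $a_{T_R}(x)\to\sum c_jf(\omega^j)$, uniformly in $x$. Lemma~\ref{folner}, applied to $k_{T+T_R}$, now yields
\[
\Big|\sum_{\mu,\nu}M_\varphi(g_{\nu\mu})_{\mu\nu}+\sum_{j=0}^2c_jf(\omega^j)\Big|\le\|\tilde\varphi\|_S .
\]
The values $f(\omega^j)$ can be made arbitrarily close to any prescribed numbers $u_j$ of modulus one: normalize $\sum_ju_j\big((1+\bar\omega^j\zeta)/2\big)^n$ for large $n$. Taking the supremum over $f$ and $(g_{\nu\mu})$ gives $\|M_\varphi\|+\sum|c_j|\le\|\tilde\varphi\|_S$.
\end{proof}

\section{Spherical functions on triangle buildings}\label{secsph}

For $z\in\HH$ let $R_z=\max_k\max(|z_k|,|z_k|^{-1})$. For $\nu\in\N_0^2$, the character $s_\nu(z)$ is a sum of at most $(1+|\nu|)^3$ monomials, each of modulus at most $R_z^{|\nu|}$. With \eqref{weyl} and \eqref{mac} this gives, for fixed $z$,
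\begin{equation}\label{growth}
v_\nu(z,w)=O\big((1+|\nu|)^3R_z^{|\nu|}\big),\qquad
\varphi_z(\lambda)=O\big((1+|\lambda|)^3(tR_z)^{|\lambda|}\big).
\end{equation}
For $z\in\cD$ the series
\[
S(z,w)=\sum_{\nu\in\N_0^2}t^{2|\nu|}|v_\nu(z,w)|^2
\]
therefore converges uniformly on $\Sigma$. The norm formula announced in Theorem~\ref{thmB} is
\begin{equation}\label{sphnorm}
\|\tilde\varphi_z\|_S=\frac{|\Delta(z)|}{\gamma}\int_\Sigma
\frac{(1-|w|^2)\sqrt{S(z,w)\,S(\bar z^{-1},w)}}{\prod_{k=1}^3|1-w/z_k|\,|1-\bar wz_k|}\dd\kappa(w)\qquad(z\in\cD).
\end{equation}
The set $\cD$ is analogous to the tube on which Kunze and Stein \cite{KS} constructed uniformly bounded representations of $SL_3(\C)$.

\begin{proof}[Proof of Theorem~\ref{thmB}: sufficiency and norms]
Let $z\in\cD$. By Definition~\ref{defM}, $M_{\varphi_z}=H(z,\cdot)\dd\kappa$. By \eqref{growth}, $\varphi_z$ vanishes at infinity. Taking the trace norm of the rank one matrix \eqref{defH} and applying Theorem~\ref{thmA}, we obtain \eqref{sphnorm}.

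Now let $z=(ru,r^{-1}u,u^{-2})$ with $|u|=1$ and $1\le r<q^{1/2}$. Then $\bar z^{-1}$ is a permutation of $z$, so $\rho(z,w)>0$. Also
\[
\Delta(z)=(1-tr^2)(1-tr^{-2})\,|1-tru^3|^2\,|1-tr^{-1}u^3|^2>0 .
\]
Hence $H(z,w)\ge0$. The kernels \eqref{gram} are positive definite when $a\ge0$. So the kernels $\psi_R$ and their limit $\tilde\varphi_z$ are positive definite. This persists as $r\to q^{1/2}$, and a positive definite kernel with diagonal $1$ has Schur norm $1$. (Positive definiteness of spherical functions is studied in \cite{CM}.)

Finally, for $z=(qu,u,q^{-1}u)$ with $u^3=1$ only one term of \eqref{mac} is non-zero, and $\varphi_z(m,n)=u^{m-n}$ is a power of $\chi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}: necessity]
Let $\tilde\varphi_z$ be a Schur multiplier. Restrict the $(0,0)$ entry of $M_{\varphi_z}$ to the circle, divide by $1-t$, and rescale to a measure $\theta$ on the unit circle. By \eqref{corner}, its moments $a_m=\int\zeta^m\dd\theta$ satisfy
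\[
a_m=q^{m/2}D_1\varphi_z(m,0),\qquad a_{-m}=q^{m/2}D_1\varphi_{z^{-1}}(m,0)\qquad(m\ge1).
\]

Suppose first that $\Delta(z)\ne0$. Formula \eqref{D1} can be written
\[
a_m=\frac{(1-t)\Delta(z)}{\gamma}\,t^{m/2}\sum_{s_0\in\{z_1,z_2,z_3\}}
\operatorname*{Res}_{s=s_0}\frac{s^{m+2}}{\prod_j(s-z_j)(1-ts/z_j)} .
\]
By continuity this also holds when coordinates of $z$ coincide. Thus $a_m=\sum_sP_s(m)(t^{1/2}s)^m$, where $s$ runs over the distinct coordinates and each $P_s$ is a non-zero polynomial. Likewise $a_{-m}=\sum_sP_s'(m)(t^{1/2}/s)^m$ with non-zero polynomials $P_s'$. The moments are bounded. So $q^{-1/2}\le|z_k|\le q^{1/2}$, and the polynomials attached to bases of modulus one are constant.

Assume that $|z_k|=q^{1/2}$, and put $\zeta=t^{1/2}z_k$. By dominated convergence,
\[
\lim_{n\to\infty}\frac1n\sum_{m=1}^na_m\zeta^{-m}=\theta(\{\zeta\})=\lim_{n\to\infty}\frac1n\sum_{m=1}^na_{-m}\zeta^{m}.
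\]
The left side is non-zero. Hence $t^{1/2}\zeta/z_j=1$ for some $j$. This says $z_j=tz_k$, contrary to $\Delta(z)\ne0$. Replacing $z$ by $z^{-1}$ transposes the kernel and excludes $|z_k|=q^{-1/2}$. So $z\in\cD$.

Suppose next that $\Delta(z)=0$. After a permutation, $z=(q^{1/2}u,q^{-1/2}u,u^{-2})$ with $u\ne0$. Then $\Delta_2(z)=\Delta_3(z)=0$, and \eqref{D1} gives
\[
a_m=\frac{1+t}{\gamma}\,(1-t^{3/2}u^3)(1-t^{3/2}u^{-3})\,u^m\qquad(m\in\Z\setminus\{0\}).
\]
This holds first for generic $u$, and then for all $u$ by continuity. Boundedness forces $|u|=1$ or $u^3=q^{\pm3/2}$. In both cases $z\in\cD_0$.
\end{proof}

\section{Difference conditions for radial Schur multipliers}\label{secdiff}

For $\lambda=(m,n)\ne0$ with $m\ge n$, let
\[
I_\lambda=\{(m+k,n-2k):0\le k\le n/2\}.
\]
For $m<n$ let $I_\lambda$ be the mirror image of $I_{(n,m)}$. These segments serve as building blocks.

\begin{lemma}\label{segment}
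The radial kernel given by the indicator function of $I_{(m,n)}$ has Schur norm at most $C(1+\min(m,n))^9q^{\max(m,n)/2}$.
\end{lemma}
\begin{proof}
By transposition it suffices to treat the matrix of $A=\sum_{\alpha\in I_{(m,n)}}A_\alpha$, where $m\ge\max(n,1)$. Put
\begin{align*}
R_{i,j}&=\Sym\big[z^{(i,j)}(1-tz_2/z_1)(1-tz_3/z_1)\big]\\
&=(s_{i,j}-ts_{i-1,j-1})-t(s_{i-2,j+1}-ts_{i-3,j}).
\end{align*}
Interchanging $z_2$ and $z_3$ shows that $R_{i,-1}=0$ and $R_{i+1,-2}=-R_{i,0}$. Hence Proposition~\ref{hecke} gives, for $i,j\ge1$,
\[
\hat A_{i,0}=q^iR_{i,0},\qquad \hat A_{i,j}=q^{i+j}R_{i,j}-q^{i+j-1}R_{i+1,j-2}.
\]
The sum defining $A$ telescopes, and $\hat A=q^{m+n}R_{m,n}$.

We estimate the density \eqref{density}. Put $d=|\mu|+|\nu|$. On the torus, $\bar v_\mu v_\nu=\sum a_\beta z^\beta$, where $\sum|a_\beta|\le C(1+d)^6$ and the numbers $\beta_1$, $\beta_2$ and $\beta_1+\beta_2$ lie in $[-d,d]$. For $\alpha\in\Z^2$, either $s_\alpha=0$, or $s_\alpha=\pm s_{\alpha^+}$ with $\alpha^+\in\N_0^2$ and $|\alpha^+|\ge|\alpha|$. By \eqref{moment}, $\int s_\alpha\rho\dd\tau$ has modulus at most $t^{|\alpha|/2}$. Using \eqref{weyl} we get
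\[
|h_{\mu\nu}(w)|\le C(1+d)^6\,t^d\,q^{m+n}\,t^{(m+n-d)/2}=C(1+d)^6q^{(m+n-d)/2}.
\]
For $i\ge1$ and $j\ge2$, \eqref{moment} also gives
\[
\int(s_{i,j}-ts_{i-1,j-1})\rho\dd\tau=w^{i-1}\bar w^{j-1}(|w|^2-t)=0\qquad(w\in\Sigma).
\]
Therefore $h_{\mu\nu}=0$ when $d\le n-3$. There are at most $(1+d)^3$ pairs $(\mu,\nu)$ for each $d$. By Theorem~\ref{thmA} and Lemma~\ref{ident}, the Schur norm is at most
\[
C\sum_{d\ge\max(n-2,0)}(1+d)^9q^{(m+n-d)/2}\le C(1+n)^9q^{m/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
The first assertion follows from Lemma~\ref{diff} and Theorem~\ref{thmA}.

For the converse, write $\varphi=\sum c_j\chi^j+\psi$ as in Lemma~\ref{limit}, with $e(s)$ a multiple of $s^{-12}$. For $\lambda=(m,n)\ne0$ put $a_\lambda=\psi(\lambda)-\psi(\lambda')$ if $\lambda$ and $\lambda'$ lie in the same one of the regions $m\ge n$ and $m<n$. Otherwise put $a_\lambda=\psi(\lambda)$. Telescoping along the segments gives the pointwise identity
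\[
\psi=\psi(0)\,1_{\{0\}}+\sum_{\lambda\ne0}a_\lambda1_{I_\lambda}.
\]
In the first case $a_\lambda=\varphi(\lambda)-\varphi(\lambda')$. In the second case $m$ and $n$ differ by at most $3$, so $\langle\lambda\rangle\ge\max(m,n)-1$. In both cases $a_\lambda=O(|\lambda|^{-12}q^{-\max(m,n)/2})$. By Lemma~\ref{segment}, the terms of the series have Schur norm $O(|\lambda|^{-3})$, and these numbers are summable over $\N_0^2\setminus\{0\}$.
\end{proof}

\begin{corollary}\label{decay}
If $\tilde\varphi$ is a Schur multiplier and $\varphi$ vanishes at infinity, then $|\varphi(\lambda)|\le C\|\tilde\varphi\|_S\,q^{-\langle\lambda\rangle/2}$. The exponent is optimal in every direction, since
\[
\varphi(\lambda)=(1+\langle\lambda\rangle)^{-12}q^{-\langle\lambda\rangle/2}
\]
defines a Schur multiplier.
\end{corollary}
\begin{proof}
The estimate follows from Theorem~\ref{thmC} and Lemma~\ref{limit}. For the example, $\langle\lambda'\rangle=\langle\lambda\rangle$ unless $m$ and $n$ differ by at most $2$. In the remaining cases $\langle\lambda'\rangle\ge\langle\lambda\rangle\ge\max(m,n)-1$. Hence $d_\varphi(\lambda)=O(|\lambda|^{-12})$.
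\end{proof}

\section{Applications to $\tilde A_2$ groups and to $PGL_3$}\label{secgrp}

For a locally compact group $G$, let $MA(G)$ be the algebra of multipliers of the Fourier algebra, and let $M_0A(G)$ be the algebra of completely bounded ones. By \cite{BF,Jo}, a continuous function $f$ lies in $M_0A(G)$ exactly when $(g,h)\mapsto f(h^{-1}g)$ is a Schur multiplier, and the two norms agree.

Let $G$ act continuously and transitively on $X$ by automorphisms preserving $\sigma$. Fix $o\in X$, and put $\varphi_G(g)=\varphi(\sigma(o,go))$.

\begin{theorem}\label{group}
One has $\varphi_G\in M_0A(G)$ if and only if $\|M_\varphi\|<\infty$, and then
\[
\|\varphi_G\|_{M_0A(G)}=|c_0|+|c_1|+|c_2|+\|M_\varphi\| .
\]
The function $(\varphi_z)_G$ lies in $M_0A(G)$ if and only if $z\in\cD\cup\cD_0$. Its norm is $1$ on $\cD_0$ and is given by \eqref{sphnorm} on $\cD$.
\end{theorem}
\begin{proof}
We have $\varphi_G(h^{-1}g)=\tilde\varphi(go,ho)$, and $g\mapsto go$ is surjective. A factorization as in Proposition~\ref{Gro} can be pulled back along this map, or restricted to a section of it. Hence $\|\varphi_G\|_{M_0A(G)}=\|\tilde\varphi\|_S$. Apply Theorems~\ref{thmA} and~\ref{thmB}.
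\end{proof}

An \emph{$\tilde A_2$ group} is a discrete group $\Gamma$ with a simply transitive action of this kind \cite{CMSZ}. For free groups, a radial element of $MA\setminus M_0A$ is constructed in \cite{HSS} from a lacunary sequence. For $\tilde A_2$ groups, an open set of spherical functions has this property.

\begin{corollary}
Let $\Gamma$ be an $\tilde A_2$ group. If $q^{-1}<|z_k|<q$ for all $k$ and $z\notin\cD\cup\cD_0$, then $(\varphi_z)_\Gamma\in MA(\Gamma)\setminus M_0A(\Gamma)$.
\end{corollary}
\begin{proof}
By the Haagerup inequality of Ramagge, Robertson and Steger \cite{RRS}, a function $f$ supported on $\{g:\sigma(o,go)=\lambda\}$ has norm at most $C(1+|\lambda|)^4\|f\|_2$ in $C_r^*(\Gamma)$. The $\ell^2$ norm is dominated by the norm of $C_r^*(\Gamma)$. So multiplication by $(\varphi_z)_\Gamma$ has norm at most $C\sum_\lambda(1+|\lambda|)^4|\varphi_z(\lambda)|$ on $C_r^*(\Gamma)$. This is finite by \eqref{growth}, so $(\varphi_z)_\Gamma\in MA(\Gamma)$. Theorem~\ref{group} gives the rest.
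\end{proof}

Finally, let $\mathbb F$ be a non-archimedean local field with ring of integers $\mathcal O$ and residue field of order $q$. Put $G=PGL_3(\mathbb F)$ and $K=PGL_3(\mathcal O)$. Then $X=G/K$ is a triangle building of order $q$, and $G$ preserves $\sigma$. By the Cartan decomposition, the functions $\varphi_G$ are exactly the bi-$K$-invariant functions on $G$. The spherical functions of the Gelfand pair $(G,K)$ are the functions $(\varphi_z)_G$, see \cite{Ma}.

\begin{corollary}
Theorem~\ref{group} describes all bi-$K$-invariant elements of $M_0A(PGL_3(\mathbb F))$, and all spherical functions among them, together with their norms. Up to isometric isomorphism, the Banach algebra of these multipliers depends only on the order of the residue field.\qed
\end{corollary}

\end{document}
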